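# Multifractal spectra of lacunary wavelet series on arbitrary compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser and Vedel computed the multifractal spectrum of a lacunary wavelet series whose scales are desynchronized from those of the Cantor set $\mathcal C(1/4)$. We extend their theorem to every dimension, every desynchronization and every self-similar set, with no separation condition. We then treat arbitrary compact sets. There the spectrum is governed by a dimension profile of the set and need not be piecewise linear. Finally, we determine the increasing spectrum of every wavelet series with independent, exponentially decaying coefficients. All three results follow from a Borel–Cantelli theorem for Hausdorff content.

## 1. Introduction

### 1.1 Setting

Let $X=[0,1]^d$, with the sup norm. We write $\dim$, $\dim_P$ and $\overline{\dim}_B$ for Hausdorff, packing and upper box dimension, with $\dim\emptyset=\sup\emptyset=-\infty$. Hausdorff content is denoted by $\mathcal H^s_\infty$, and $\mathcal H^0_\infty(A)=1$ for $A\ne\emptyset$. Let $\Lambda_j$ be the partition of $X$ into dyadic cubes of side $2^{-j}$, and let $x_\lambda$ be the centre of $\lambda$.

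Fix an $L^\infty$-normalized orthogonal wavelet basis in the Schwartz class, and consider series $f=\sum_{j\ge1}\sum_{\lambda\in\Lambda_j}c_\lambda\psi_\lambda$. When $d>1$, $c_\lambda$ is a vector with $2^d-1$ entries, and only its norm $|c_\lambda|$ matters. Let $h_f(x)$ be the pointwise Hölder exponent and $d_Q=\sup_{\lambda\subset3Q}|c_\lambda|$ the wavelet leader. The multifractal spectrum and the leader large deviation spectrum are
$$\mathcal D_f(h)=\dim\{x\in X:h_f(x)=h\},$$
$$\rho_f(h)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\tfrac1n\log_2\#\{Q\in\Lambda_n:2^{-(h+\varepsilon)n}\le d_Q<2^{-(h-\varepsilon)n}\}.$$

**The model.** Let $K\subset X$ be nonempty and compact, and let $\alpha>0$, $0<\beta<d$, $0<\theta\le1$. Let $\Gamma_j\subset\Lambda_j$ satisfy, for some $c_0,C_0>0$:

* **(Γ1)** $\operatorname{dist}(x_\lambda,K)\le C_02^{-\theta j}$ for all $\lambda\in\Gamma_j$.
* **(Γ2)** If $x\in K$ and $2^{-j}\le r\le2^{-\theta j}$, then at least $c_0(r2^j)^d$ cubes of $\Gamma_j$ satisfy $|x_\lambda-x|\le C_0r$.

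An example is $\Gamma_j=\{\lambda:\operatorname{dist}(x_\lambda,K)\le2^{-\theta j}\}$. Each $\lambda\in\Gamma_j$ is independently *active* with probability $2^{-\beta j}$. We put $|c_\lambda|=2^{-\alpha j}$ on active cubes and $c_\lambda=0$ on all others.

By the *digit model* we mean the following special case. The set $K$ is a missing-digit set in base $2^m$, and $\Gamma_j$ consists of the cubes contained in step $\lfloor\theta j/m\rfloor$ of its construction.

### 1.2 Previous results

* Jaffard [J1] treated $K=[0,1]$. Aubry and Jaffard [AJ] treated independent coefficients that are identically distributed at each scale; see [ELV] for $p$-spectra. Barral and Seuret [BS] studied sampling and dilation of fully supported Gibbs capacities.
* The main theorem of Esser and Vedel [EV1] gives $\mathcal D_f$ and $\rho_f$ for the digit model with $K=\mathcal C(1/4)$ and $\theta=1/2$. They also treat symmetric Cantor sets with $\theta=1$.
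* In [EV2] the same authors take $d=1$, $\theta=1$ and $\dim K=\overline{\dim}_BK$. They obtain the *increasing* spectrum $\dim\{h_f\le h\}$.
* For a homogeneous limsup random fractal intersected with a fixed set, Khoshnevisan, Peres and Xiao [KPX] give dimension bounds. These match when the set has equal Hausdorff and packing dimensions.
* For random covering sets, [FJJS] gives a formula by Hausdorff contents when the driving measure is not singular. For general measures, [EP, JJMS, JMS] give the dimension in certain parameter ranges, and optimal bounds which need not coincide. The paper [JMS] also characterizes the compact sets that are hit.

### 1.3 New results

Throughout, put
$$\gamma(t)=d-(d-\beta)t,\qquad t_*=d/(d-\beta).$$
Call a set $K$ of dimension $\kappa$ *homogeneous* if for every $\varepsilon>0$ there is $c>0$ with the following property: for $x\in K$ and $0<r<R\le1$, the set $K\cap B(x,R)$ contains at least $c(R/r)^{\kappa-\varepsilon}$ points that are $r$-separated.

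**Theorem A.** *Suppose that $\dim K=\overline{\dim}_BK=\kappa>0$ and $\eta:=\theta\kappa+d(1-\theta)-\beta>0$. Put*
$$t_{\max}=\max\{t_*,\kappa/\eta\},\qquad D(t)=\eta t-(d-\kappa)(1-\theta t)_+=\min\{\eta t,\ \kappa-\gamma(t)\}.$$
*Almost surely, the following hold simultaneously for all $t\in[1,\infty)$.*

*(a) If $t\le t_{\max}$, then $\rho_f(\alpha t)=\eta t$. If $t<t_{\max}$, then $\mathcal D_f(\alpha t)=D(t)$ when $D(t)>0$, and $\mathcal D_f(\alpha t)=-\infty$ when $D(t)<0$.*

*(b) If $K$ is homogeneous, then $\mathcal D_f(\alpha t)=D(t)$ also when $D(t)=0$ or $t=t_{\max}$, and $\mathcal D_f(\alpha t)=-\infty$ for $t>t_{\max}$.*

*(c) In the digit model, $\rho_f(\alpha t)=-\infty$ for $t>t_{\max}$.*

Both spectra are trivially $-\infty$ below $\alpha$. If $\kappa<d$, both equal $d$ at $h=\infty$, because the leaders eventually vanish away from $K$.

Ahlfors regular sets of positive dimension satisfy the hypotheses of (a) and (b). So does every self-similar set with more than one point, whatever its overlaps. Indeed, its Hausdorff and box dimensions agree [Fa], and $K\cap B(x,R)$ contains a copy of $K$ of ratio $\gtrsim R$.

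Taking $d=1$, $\kappa=\theta=1/2$ and $\beta=3/4-\eta$ gives the main theorem of [EV1]. Taking $\theta=1$ upgrades [EV2] from the increasing spectrum to the spectrum itself on $[\alpha,\alpha t_{\max})$. On that interval, the formalism $\mathcal D_f=\rho_f$ holds if and only if $\theta=1$ or $\kappa=d$.

We next remove all assumptions on $K$. For $A\subset X$, $s\ge0$ and $\gamma>0$, define
$$S^s_n(A)=\sum_{Q\in\Lambda_n}\mathcal H^s_\infty(A\cap Q),\qquad g_s(A)=\limsup_{n\to\infty}\tfrac1n\log_2S^s_n(A),$$
$$\Phi_K(\gamma)=\sup\{s\ge0:\ K\text{ is not a countable union of Borel sets }A\text{ with }g_s(A)<\gamma\}.$$

**Theorem B.** *Let $K$ be any nonempty compact set. Almost surely,*
$$\mathcal D_f(\alpha t)=\Phi_K(\gamma(t))\qquad\text{for all }1\le t<\min\{t_*,1/\theta\}.$$
*If $t_*<1/\theta$, that is, if $\beta<d(1-\theta)$, then moreover $\mathcal D_f(\alpha t_*)=\dim K$ and $\mathcal D_f=-\infty$ on $(\alpha t_*,\infty)$.*

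For $\beta<d(1-\theta)$ this is the entire spectrum, for every compact set. In Section 4 we give a Cantor set for which it is the strictly concave function
$$\mathcal D_f(\alpha t)=\tfrac16\Big(1+t-\sqrt{t^2-4t+7}\Big),\qquad1\le t\le3.\tag{1}$$

Finally, let the $c_\lambda$ be independent with **arbitrary laws**, subject only to $|c_\lambda|\le2^{-a_0j}$ for some $a_0>0$. For $x\in X$ and $\lambda\in\Lambda_j$, put
$$\delta_\lambda(x)=\frac{2^{-j}+|x-x_\lambda|}4,\qquad e_\lambda(x)=\frac{\log|c_\lambda|}{\log\delta_\lambda(x)}\in(0,\infty].$$
Let $X_h$ be the deterministic set of points $x$ such that $h_f(x)\ge h$ almost surely.

**Theorem C.** *(a) Almost surely, for all $h\in(0,\infty)$, the dimension of $\{x\in X:h_f(x)\le h\}$ is the supremum of those $s\ge0$ for which $X$ is not a countable union of Borel sets $A$ satisfying*
$$\sum_\lambda\mathbb E\,\mathcal H^s_\infty\big(A\cap\{e_\lambda<h+\varepsilon\}\big)<\infty\quad\text{for some }\varepsilon=\varepsilon(A)>0.$$

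*(b) For each $h\in(0,\infty)$, almost surely, $\dim\{x\in X_h:h_f(x)=h\}$ is given by the same formula, with $X$ replaced by $X_h$ and $\{e_\lambda<h+\varepsilon\}$ replaced by $\{|e_\lambda-h|<\varepsilon\}$.*

Part (a) gives the increasing spectrum of our model for every $K$ and all parameters. Part (b) does not count points that are more regular than their almost sure exponent. The existence of such points is a Dvoretzky covering problem (compare [AM]), which we do not solve in general.

**Method.** The key step is Lemma 3, a Hilbert space duality argument which replaces mass transference. Lemma 2 is a potential-theoretic counterpart of the hitting kernel of [JMS], in the spirit of Fuglede's quasi-topology [Fu]. Building measures of bounded energy on limsup sets by iteration is an idea used in [EP, EJJ].

## 2. A Borel–Cantelli theorem for Hausdorff content

We use two classical facts.

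* **(F1)** $\mathcal H^s_\infty$ is continuous along increasing sequences of subsets of $X$ [Da].
* **(F2)** For $s>0$, every Borel set $A\subset X$ carries a measure $\nu$ with $\nu(X)\gtrsim\mathcal H^s_\infty(A)$ and $\nu(Q)\le2^{-sn}$ for all $n\ge0$ and $Q\in\Lambda_n$. This is Frostman's lemma [Ca, Ch. II].

Open sets are relative to $X$. Fix a countable base $(V_i)$ of balls, with $V_1=X$, and let $\mathcal O$ be the family of their finite unions, including $\emptyset$. For open $G$ put
$$G^{(r)}=\bigcup\{V_i:i\le r,\ \overline{V_i}\subset G\}.$$
Then $G^{(r)}\uparrow G$ and $\overline{G^{(r)}}\subset G$. A *random open set* is one for which $\{C\subset G\}$ is an event for every compact $C$. In that case $G^{(r)}$ is a random set with finitely many values, and $\mathcal H^s_\infty(A\cap G)$ is measurable by (F1).

Let $e_n:X\to[0,\infty]$, $n\ge1$, be independent random continuous functions. Put $e=\liminf_n e_n$ and
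$$U_n^I=\{x:e_n(x)\in I\},\qquad X_h=\Big\{x:\sum_n\mathbb P(e_n(x)<a)<\infty\text{ for all }a<h\Big\}.$$
Here $I$ always denotes a bounded open interval. By the Borel–Cantelli lemmas, $x\in X_h$ if and only if $e(x)\ge h$ almost surely.

A Borel set $A$ is *$(s,I)$-thin* if
$$\sum_n\mathbb E\,\mathcal H^s_\infty(A\cap U_n^I)<\infty.$$
Let $J=[h_1,h_2]\subset(0,\infty)$, possibly a single point. A set is *$(s,J)$-small* if it is covered by countably many Borel sets, each of which is $(s,I)$-thin for some $I$ meeting $J$. The small sets form a σ-ideal.

**Theorem 1.** *Let $s\ge0$.*

*(a) If $A$ is $(s,\{h\})$-small, then almost surely $\mathcal H^s_\infty(A\cap\{e=h\})=0$.*

*(b) Let $F\subset X$ be closed. If $Y=F\cap X_{h_2}$ is not $(s,J)$-small, then almost surely $\dim(Y\cap\{e=h\})\ge s$ for all $h\in J$.*

For $s=0$, these statements say that the sets are respectively empty and nonempty.

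To prove (a), note that $\{e=h\}\subset\limsup_n U^I_n$ whenever $h\in I$. If $A$ is $(s,I)$-thin, then $\sum_n\mathcal H^s_\infty(A\cap U_n^I)<\infty$ almost surely. Countable subadditivity gives (a).

The rest of this section proves (b). "Small" now means $(s,J)$-small.

### 2.1 Energy

If $s>0$, fix $\sigma\in(0,s)$ and let $\mathcal Q=\bigcup_{n\ge0}\Lambda_n$. If $s=0$, let $\sigma=0$ and $\mathcal Q=\{X\}$.

To a finite measure $\mu$ on $X$ associate the vector $(|Q|^{-\sigma/2}\mu(Q))_{Q\in\mathcal Q}$, where $|Q|$ is the side length. Norms and inner products of measures refer to these vectors in $\ell^2=\ell^2(\mathcal Q)$. Let $\mathcal E$ be the cone of positive measures of finite norm.

Restricting a measure decreases its norm, and $|\mu(X)-\nu(X)|\le\|\mu-\nu\|$. If $s>0$ and $\mu\in\mathcal E$, then $\sum_{Q\ni x}|Q|^{-\sigma}\mu(Q)<\infty$ for $\mu$-almost every $x$. By the mass distribution principle, a set carrying a nonzero measure of $\mathcal E$ therefore has dimension at least $\sigma$.

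By (F2), or by using a Dirac mass when $s=0$, every Borel set $A$ carries some $\nu\in\mathcal E$ with
$$\nu(X)\ge c\,\mathcal H^s_\infty(A),\qquad\|\nu\|^2\le C\nu(X).\tag{2}$$
The constants $c,C>0$ do not depend on $A$.

For $u\in\ell^2$, put $u^*(x)=\sum_{Q\ni x}|Q|^{-\sigma/2}u_Q$ where this series converges absolutely, and $u^*(x)=0$ elsewhere. If $\mu\in\mathcal E$, the Cauchy–Schwarz inequality gives absolute convergence $\mu$-almost everywhere, and
$$\int u^*\,d\mu=\langle u,\mu\rangle,\qquad\int|u^*-v^*|\,d\mu\le\|u-v\|\,\|\mu\|.\tag{3}$$

Call a Borel set $B$ *stable* if the following holds for every $u\in\ell^2$: if $B\cap\{u^*>0\}$ is small, then it is null for every measure in $\mathcal E$.

**Lemma 2.** *For every Borel set $B$ there is a small Borel set $Z_B$ such that $B\setminus Z$ is stable for every small Borel set $Z\supset Z_B$.*

*Proof.* Let $\mathcal T=\{u\in\ell^2:B\cap\{u^*>0\}\text{ is small}\}$. Choose a countable dense subset $\mathcal T_0$ of $\mathcal T$, and put
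$$Z_B=\bigcup_{v\in\mathcal T_0}B\cap\{v^*>0\}.$$
Suppose that $(B\setminus Z)\cap\{u^*>0\}$ is small. Since $Z$ is small, $u\in\mathcal T$. Every $v\in\mathcal T_0$ satisfies $v^*\le0$ on $B\setminus Z$. Hence, for $\mu\in\mathcal E$, (3) gives
$$\int_{B\setminus Z}(u^*)_+\,d\mu\le\inf_{v\in\mathcal T_0}\|u-v\|\,\|\mu\|=0.\qquad\square$$

### 2.2 Approximation

**Lemma 3.** *Let $B$ be stable, let $\mu\in\mathcal E$ be carried by $B$, and let $I$ meet $J$. For every $N\ge1$ and $\varepsilon>0$ there are $M>N$ and random measures $\nu_n\in\mathcal E$, $N\le n<M$, such that*
$$\mathbb E\Big\|\mu-\sum_n\nu_n\Big\|^2<\varepsilon.$$
*Each $\nu_n$ is a measurable function of $e_n$, takes finitely many values, and is carried by $B\cap U_n^I$.*

*Proof.* Let $\mathcal C_n$ be the convex cone of random measures with the three listed properties, viewed in $L^2(\Omega;\ell^2)$. By independence, for $\nu_n\in\mathcal C_n$,
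$$\mathbb E\Big\|\mu-\sum\nu_n\Big\|^2\le\Big\|\mu-\sum\mathbb E\nu_n\Big\|^2+\sum\mathbb E\|\nu_n\|^2.\tag{4}$$
Let $\Delta_M\le\|\mu\|^2$ be the infimum of the right side. It suffices to show that $\inf_M\Delta_M=0$.

The right side of (4) is continuous, convex and coercive. It therefore attains the value $\Delta_M$ at some $(v_n)\in\prod_{N\le n<M}\overline{\mathcal C_n}$. Put $u_M=\mu-\sum\mathbb Ev_n$. Perturbing $v_n$ in a direction $\nu\in\mathcal C_n$, and rescaling $v_n$, give respectively
$$\mathbb E\langle u_M,\nu\rangle\le\mathbb E\langle v_n,\nu\rangle,\qquad\langle u_M,\mathbb Ev_n\rangle=\mathbb E\|v_n\|^2.$$
The second relation yields $\Delta_M=\langle u_M,\mu\rangle$.

Define
$$q_n(u)=\sup\{\mathbb E\langle u,\nu\rangle:\nu\in\mathcal C_n,\ \mathbb E\|\nu\|^2\le1\}\ge0.$$
The first relation yields $q_n(u_M)^2\le\mathbb E\|v_n\|^2$. Thus
$$\|u_M\|^2+\sum_{N\le n<M}q_n(u_M)^2\le\Delta_M\le\|\mu\|^2.$$
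Let $u$ be a weak limit of $u_M$ along a subsequence. Each $q_n$ is weakly lower semicontinuous, so $\sum_{n\ge N}q_n(u)^2<\infty$.

Fix $\tau>0$ and put $A=B\cap\{u^*>\tau\}$. Apply (2) to each of the finitely many values of $A\cap(U^I_n)^{(r)}$. This gives $\nu\in\mathcal C_n$ with
$$\mathbb E\langle u,\nu\rangle\ge\tau\,\mathbb E\nu(X),\qquad\mathbb E\|\nu\|^2\le C\,\mathbb E\nu(X).$$
Hence $q_n(u)^2\ge\tau^2\,\mathbb E\nu(X)/C$. Letting $r\to\infty$ and using (2) and (F1), we get
$$q_n(u)^2\ge\frac{c\tau^2}{C}\,\mathbb E\,\mathcal H^s_\infty(A\cap U_n^I).$$
So $A$ is $(s,I)$-thin.

As $\tau$ is arbitrary, $B\cap\{u^*>0\}$ is small. By stability, $u^*\le0$ holds $\mu$-almost everywhere. Along the subsequence, $\Delta_M\to\langle u,\mu\rangle\le0$. $\square$

### 2.3 Proof of Theorem 1(b)

Fix $\varepsilon\in(0,1/2)$ and put $\varepsilon_k=\varepsilon4^{-k}$ for $k\ge1$. The sets
$$T_{k,m}=\Big\{x\in F:\sum_{n\ge m}\mathbb P\big(e_n(x)<h_2-\tfrac1{2k}\big)\le\varepsilon_k^2\Big\}$$
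are closed, by Fatou's lemma. They increase with $m$, and $Y=\bigcap_k\bigcup_mT_{k,m}$.

Let $Z$ be the union of the sets $Z_B$ over the countably many sets
$$B=Y\cap O\cap T_{1,m_1}\cap\dots\cap T_{k,m_k},\qquad O\in\mathcal O,\quad k,m_1,\dots,m_k\ge1.$$
Then $Z$ is small, and each such $B\setminus Z$ is stable. We shall choose deterministic integers $m_k\le N_k$, and we write
$$B_k=(Y\cap T_{1,m_1}\cap\dots\cap T_{k,m_k})\setminus Z.$$

Index the closed intervals $J_w$ obtained by repeatedly bisecting $J$ by binary words $w$. If $J$ is a point, they all equal $J$. For each $w$ of length $k-1$ we construct a random pair $(\mu_w,O_w)\in\mathcal E\times\mathcal O$ such that:

* it takes finitely many values and depends only on $(e_n)_{n<N_k}$;
* $\mu_w$ is carried by $B_k\cap O_w$;
* $\mu_w(X)\le1+\sum_{i<k}\varepsilon_i$.

**Start.** Since $Y\setminus Z$ is not small, we can choose $m_1=N_1$ so that $B_1$ is not small. Borel sets of zero content are thin. So by (2), $B_1$ carries a probability measure $\mu_\emptyset\in\mathcal E$. Put $O_\emptyset=X$.

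**Step $k$.** Choose $m_{k+1}$ so that each of the finitely many values of the $\mu_w$, $|w|=k-1$, gives mass at most $\varepsilon_k$ to $X\setminus T_{k+1,m_{k+1}}$. Let $\bar\mu_w$ be the restriction of $\mu_w$ to $T_{k+1,m_{k+1}}$.

Let $w'$ be a child of $w$. Put $l=\min J_{w'}$ and $I=(l-1/k,\,l+1/k)$. For each value of $(\bar\mu_w,O_w)$, apply Lemma 3 with the stable set $B_{k+1}\cap O_w$, with $N=N_k$, and with error $\varepsilon_k^3$. By adding zero measures, we may use the same $M=N_{k+1}\ge m_{k+1}$ in all these finitely many applications. We obtain
$$\nu=\sum_{N_k\le n<N_{k+1}}\nu_n,\qquad\mathbb E\|\nu-\bar\mu_w\|^2\le\varepsilon_k^3.$$
In particular, $\mathbb E\nu(X)\le3$.

With indices ranging over $[N_k,N_{k+1})$, define the random open set
$$G=O_w\cap\bigcup_nU_n^I\cap\bigcap_n\{e_n>l-1/k\}.$$
The measure $\nu_n$ is carried by $O_w\cap U_n^I\cap T_{k,m_k}$, and it is independent of $e_i$ for each index $i\ne n$ in this range. Therefore
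$$\mathbb E\,\nu(X\setminus G)\le\sum_n\mathbb E\int\sum_{i\ne n}\mathbb P\big(e_i(x)\le l-\tfrac1k\big)\,d\nu_n(x)\le3\varepsilon_k^2.$$
Choose a deterministic $r$ with $\mathbb E\,\nu(X\setminus G^{(r)})\le4\varepsilon_k^2$, and put $O_{w'}=G^{(r)}$.

Say that $w'$ *succeeds* if
$$\|\nu-\bar\mu_w\|\le\varepsilon_k\quad\text{and}\quad\nu(X\setminus O_{w'})\le\varepsilon_k.$$
By Markov's inequality, it fails with probability at most $5\varepsilon_k$. Put $\mu_{w'}=\nu|_{O_{w'}}$ on success and $\mu_{w'}=0$ otherwise. The three required properties hold.

**The limit.** With probability at least $1-\sum_k5\cdot2^k\varepsilon_k=1-5\varepsilon$, every word succeeds. On this event, for all $w$,
$$\tfrac12\le\mu_w(X)\le2,\qquad\|\mu_w\|\le\|\mu_\emptyset\|+1.$$

Given $h\in J$, choose a branch $(w_k)$ with $h\in J_{w_k}$ for all $k$. Let $\mu\ne0$ be a weak-* limit of a subsequence of $(\mu_{w_k})$. Along this subsequence, $\mu(Q)\le\liminf\mu_{w_k}(3Q)$ for every $Q$. Fatou's lemma gives $\|\mu\|\le3^d(\|\mu_\emptyset\|+1)$, so $\mu\in\mathcal E$.

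Let $x\in\operatorname{supp}\mu$. Then $x\in T_{k,m_k}\cap\overline{O_{w_k}}$ for every $k$, and in particular $x\in Y$. Put $l_k=\min J_{w_k}$. Since $\overline{O_{w_k}}$ lies in the corresponding set $G$, we have $e_n(x)>l_k-1/k$ for every $n\in[N_k,N_{k+1})$, and $e_n(x)<l_k+1/k$ for at least one such $n$. As $l_k\to h$, it follows that $e(x)=h$.

Thus, with probability at least $1-5\varepsilon$, we have $\dim(Y\cap\{e=h\})\ge\sigma$ for all $h\in J$. Let $\varepsilon\to0$ and, if $s>0$, let $\sigma\uparrow s$. $\square$

**Corollary 4.** *Let $U_n\subset X$ be arbitrary independent random open sets, and let $F$ be closed. Almost surely, $\dim(F\cap\limsup_n U_n)$ is the supremum of those $s\ge0$ for which $F$ is not a countable union of Borel sets $A$ with $\sum_n\mathbb E\,\mathcal H^s_\infty(A\cap U_n)<\infty$.*

*Proof.* Continuity of $e_n$ was used only to ensure that the sets $U_n^I$, and the sets $\{e_n<a\}$ and $\{e_n>a\}$ for $a<h_2$, are random open sets. This remains true for $J=\{1\}$ if $e_n=1$ on $U_n$ and $e_n=\infty$ elsewhere. In that case $X_1=X$ and $\{e=1\}=\limsup_n U_n$. $\square$

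In particular, this gives an exact dimension formula for random covering sets with any driving measure on $X$ and any radii.

## 3. Proof of Theorem C

Let $Q_n(x)$ be the cube of $\Lambda_n$ containing $x$. For uniformly Hölder functions, Jaffard's theorem [J2] states that
$$h_f(x)=\liminf_{n\to\infty}\frac{\log d_{Q_n(x)}}{\log2^{-n}}.$$
We use it in the standard equivalent form
$$h_f(x)=\liminf_\lambda e_\lambda(x),\tag{5}$$
where the cubes are enumerated in any order.

To check (5), suppose first that $d_{Q_n(x)}>2^{-an}$. Then some $\lambda\subset3Q_n(x)$ has $|c_\lambda|>2^{-an}\ge\delta_\lambda(x)^a$, so $e_\lambda(x)<a$. Conversely, suppose that $e_\lambda(x)<a$ for infinitely many $\lambda$. Along these cubes, $\delta_\lambda(x)^a<2^{-a_0j}\to0$. Choose $n$ with $4\delta_\lambda(x)\le2^{-n}<8\delta_\lambda(x)$. Then $\lambda\subset3Q_n(x)$, and $d_{Q_n(x)}\ge8^{-a}2^{-an}$. This proves (5).

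Part (b) is now Theorem 1 with $F=X$ and $J=\{h\}$.

For (a), fix $h$ and apply Theorem 1 to the functions $\max(e_\lambda,h)$. For these, $X_h=X$, and $U^I_\lambda=\{e_\lambda<\sup I\}$ when $h\in I$. Their lower limit equals $h$ exactly on $\{h_f\le h\}$. This proves the formula for fixed $h$.

Both sides of the formula are nondecreasing in $h$. Almost surely they agree on a countable dense set containing all discontinuities of the deterministic side. They then agree everywhere. $\square$

## 4. Proof of Theorem B

We return to the model of Section 1.1. By (Γ1), $h_f=\infty$ off $K$. For an active $\lambda\in\Gamma_j$,
$$e_\lambda(x)<\alpha t\iff\delta_\lambda(x)<2^{-j/t}.\tag{6}$$
For every $r>0$, at most $C(r2^j)^d$ cubes of $\Lambda_j$ satisfy $\delta_\lambda(x)<r$. Hence
$$\sum_\lambda\mathbb P(e_\lambda(x)<\alpha t)\lesssim\sum_j2^{-\gamma(t)j/t}.$$
This is finite for $t<t_*$, so
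$$X_{\alpha t_*}=X.\tag{7}$$

**Lemma 5.** *Let $A\subset K$ be Borel and $s\ge0$.*

*(i) If $t\ge1$ and $g_s(A)<\gamma(t)$, then $A$ is $(s,(0,\alpha t'))$-thin for some $t'>t$.*

*(ii) If $1<t<1/\theta$, $\alpha t\in I$ and $A$ is $(s,I)$-thin, then $g_s(A)\le\gamma(t)$.*

*Proof.* (i) Choose $t'>t$ with $g_s(A)<\gamma(t')$, and put $n=\lfloor j/t'\rfloor$. Each cube of $\Lambda_n$ meets $\lesssim2^{d(j-n)}$ of the sets $\{\delta_\lambda<2^{-j/t'}\}$, $\lambda\in\Gamma_j$. So generation $j$ contributes
$$\lesssim2^{-\beta j+d(j-n)}S^s_n(A)\asymp2^{-\gamma(t')n}S^s_n(A)$$
to the series defining thinness. This is summable in $j$.

(ii) Let $n$ be large and $j=\lceil tn\rceil$, so that $\theta j\le n\le j$. Fix a large integer $L$. For each $Q\in\Lambda_{n+L}$ meeting $A$, choose $x\in A\cap Q$. By (Γ2), the number of $\lambda\in\Gamma_j$ with
$$2^{1-n-L}<|x_\lambda-x|\le C_02^{-n}$$
is at least $c_02^{d(j-n)}-(2^{2-L+j-n}+1)^d\gtrsim2^{d(j-n)}$.

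For such $\lambda$ we have $\delta_\lambda\asymp2^{-n}$ on $Q$. Hence, for large $n$, $Q\subset U_\lambda^I$ whenever $\lambda$ is active. Each $\lambda$ arises from boundedly many $Q$. Therefore
$$\sum_{\lambda\in\Gamma_j}\mathbb E\,\mathcal H^s_\infty(A\cap U^I_\lambda)\gtrsim2^{-\gamma(t)n}S^s_{n+L}(A).$$
The left side is bounded in $n$, which proves (ii). $\square$

**Lemma 6.** *Let $t>1$ and $j=\lceil tn\rceil$. Suppose there are $C,\varepsilon>0$ such that, for all large $n$ and all $x\in K$, at least $2^{\beta j+\varepsilon n}$ cubes of $\Gamma_j$ satisfy $|x_\lambda-x|\le C2^{-n}$. Then almost surely $h_f\le\alpha t$ on $K$.*

*Proof.* Choose one point of $K$ in each cube of $\Lambda_n$ that meets $K$. The probability that some chosen point has no active cube of generation $j$ within distance $C2^{-n}$ is at most $2^{dn}\exp(-2^{\varepsilon n})$. Apply Borel–Cantelli and (5). $\square$

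**Proof of Theorem B.** The function $\varphi(t)=\Phi_K(\gamma(t))$ is nondecreasing on $[1,t_*)$. Apply Lemma 5(i), and Theorem 1(a) for the functions $\max(e_\lambda,\alpha t)$. For each $t\in[1,t_*)$, this gives almost surely
$$\dim\{h_f\le\alpha t\}\le\varphi(t).\tag{8}$$

Let $1\le t_1\le t_2<\min\{t_*,1/\theta\}$ and $J=[\alpha t_1,\alpha t_2]$. Every open interval $I$ meeting $J$ contains a point $\alpha t$ with $t_1<t<1/\theta$. By Lemma 5(ii), every $(s,I)$-thin subset $A$ of $K$ then has $g_s(A)<\gamma(t_1)$.

Consequently, if $K$ is not a countable union of Borel sets with $g_s<\gamma(t_1)$, it is not $(s,J)$-small. Theorem 1(b) with $F=K$, together with (7) and (8), gives almost surely
$$\varphi(t_1)\le\mathcal D_f(\alpha t)\le\varphi(t_2)\qquad\text{for all }t\in[t_1,t_2].$$
Let $t_1\le t_2$ range over a countable dense set containing $1$ and all discontinuities of $\varphi$. This proves the first assertion.

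Now suppose $t_*<1/\theta$. For $t_*<t<1/\theta$, condition (Γ2) supplies $\gtrsim2^{d(j-n)}\asymp2^{\beta j-\gamma(t)n}$ cubes in Lemma 6, and $\gamma(t)<0$. Hence almost surely $h_f\le\alpha t_*$ on $K$.

By (7) and Fubini's theorem, any fixed probability measure on $K$ is then almost surely carried by $\{h_f=\alpha t_*\}$. Taking Frostman measures, or a Dirac mass if $\dim K=0$, gives $\mathcal D_f(\alpha t_*)=\dim K$. $\square$

**Lemma 7.** *If $\gamma>\dim_PK$, then $\Phi_K(\gamma)=-\infty$. Otherwise $\Phi_K(\gamma)\le\dim_PK-\gamma$. If $\gamma<\dim K$, then $\Phi_K(\gamma)\ge\dim K-\gamma$.*

*Proof.* We have $g_s(A)\le\overline{\dim}_BA-s$. The first two claims follow from the description of $\dim_P$ by countable covers. For the third, note that $\mathcal H^{s+\gamma}_\infty(A)\le2^{-\gamma n}S_n^s(A)$ for all $n$. So $g_s(A)<\gamma$ implies $\dim A\le s+\gamma$. $\square$

### Example: proof of (1)

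Let $d=1$, $\beta=2/3$ and $\theta<1/3$, so that $\gamma(t)=1-t/3$ and $t_*=3<1/\theta$. Put
$$P=\mathbb N\cap\bigcup_{k\ge0}(4^k,2\cdot4^k],\qquad K=\Big\{\sum_{i\in P}a_i2^{-i}:a_i\in\{0,1\}\Big\}.$$
Let $b(n)=\#(P\cap[1,n])$. Then $\dim K=\liminf b(n)/n=1/3$. Let $\mu$ be the fair coin-tossing measure on $K$. For $0\le s<1/3$, put $p_n=\min_{m\ge n}(b(m)-sm)$.

Covering $K$ at any generation $m\ge n$ gives $S^s_n(K)\lesssim2^{p_n}$. Conversely, a set $E$ of diameter at most $2^{-n}$ has $\mu(E)\lesssim2^{-p_n}(\operatorname{diam}E)^s$. Hence $S^s_n(A)\gtrsim\mu(A)2^{p_n}$.

So every Borel set $A\subset K$ with $\mu(A)>0$ has $g_s(A)=g_s(K)=\limsup p_n/n$. Thus $K$ is a countable union of Borel sets with $g_s<\gamma$ exactly when $g_s(K)<\gamma$.

Write $n=4^ky$ with $1\le y\le4$. The minimum defining $p_n$ is attained at $m=n$ or at $m=4^{k+1}$. The range $y\in[2,4]$ gives nothing larger than $y=2$. Therefore
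$$g_s(K)=\max_{1\le y\le2}\min\Big\{1-s-\frac2{3y},\ \frac{4(1-3s)}{3y}\Big\}=\frac{2(1-s)(1-3s)}{3(1-2s)},$$
with the maximum at $y=(2-4s)/(1-s)$. This expression decreases from $2/3$ to $0$ as $s$ goes from $0$ to $1/3$. Solving $g_s(K)=1-t/3$ and applying Theorem B gives (1).

## 5. Proof of Theorem A

The function $D$ is strictly increasing, and $D(t_{\max})=\kappa$. By (Γ1),
$$2^{-\beta j}\#\Gamma_j\le2^{(\eta+o(1))j}.\tag{9}$$

For $0<\kappa_-<\kappa$, let $\mu$ be a probability measure on $K$ with $\mu(B(x,r))\lesssim r^{\kappa_-}$. Put $\eta_-=\theta\kappa_-+d(1-\theta)-\beta$. A Borel set $W\subset K$ contains $\gtrsim\mu(W)2^{\theta\kappa_-j}$ points that are $3C_02^{-\theta j}$-separated. So by (Γ2),
$$2^{-\beta j}\,\#\{\lambda\in\Gamma_j:\operatorname{dist}(x_\lambda,W)\le C_02^{-\theta j}\}\gtrsim\mu(W)2^{\eta_-j}.\tag{10}$$

### 5.1 The multifractal spectrum in (a)

If $t<\min\{1/\theta,t_{\max}\}$, then $D(t)=\kappa-\gamma(t)<\kappa$, so $t<t_*$. Theorem B and Lemma 7 give the result in this range.

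By (6) and (9), $X$ is $(s,(0,\alpha t))$-thin whenever $s>\eta t$. Using rational $s$ and $t$, we get almost surely
$$\dim\{h_f\le\alpha t\}\le\eta t\qquad\text{for all }t\ge1.\tag{11}$$

It remains to prove the lower bound on $[1/\theta,t_{\max})$, where $D(t)=\eta t<\kappa$. Fix $1/\theta\le t_1<t_2<t_{\max}$ and $0<s<\eta t_1$, and put $J=[\alpha t_1,\alpha t_2]$. Choose $\kappa_-<\kappa<\kappa_+$ so close to $\kappa$ that
$$\eta t_2<\kappa_-,\qquad s\kappa_+/\kappa_-<\eta_-t_1.$$
By (6) and (9),
$$\int\sum_\lambda\mathbb P(e_\lambda(x)<\alpha t_2)\,d\mu(x)\lesssim\sum_j2^{(\eta+o(1))j-\kappa_-j/t_2}<\infty.$$
Thus $\mu$ is carried by $K\cap X_{\alpha t_2}$. We show that this set is not $(s,J)$-small. It suffices to prove that a Borel set $A\subset K$ with $\mu(A)>0$ is not $(s,I)$-thin for any $I$ meeting $J$.

Choose $t>t_1$ with $\alpha t\in I$. Put $\nu=\mu|_A$ and
$$R_n(y)=\{x\in X:2^{-n-1}<|x-y|\le2^{-n}\},\qquad W_n=\{y\in A:\nu(R_n(y))>2^{-\kappa_+n}\}.$$
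The measure $\nu$ has no atoms. So if $y\in A$ lies in only finitely many $W_n$, then $\nu(B(y,r))=O(r^{\kappa_+})$. Since $\dim K<\kappa_+$, the mass distribution principle shows that such points form a $\nu$-null set. By Borel–Cantelli,
$$\sum_n\mu(W_n)=\infty.$$

Let $j=\lceil tn\rceil$. Since $\theta t>1$, we have $2^{-\theta j}=o(2^{-n})$. If $\lambda$ is counted in (10) for $W=W_n$, then $\delta_\lambda\asymp2^{-n}$ on $R_n(y)$ for some $y\in W_n$. For large $n$, it follows that $R_n(y)\subset U_\lambda^I$ whenever $\lambda$ is active.

Since $s<\kappa_-$, the function $z\mapsto z^{s/\kappa_-}$ is subadditive. Together with the Frostman bound, this gives
$$\mathcal H^s_\infty(A\cap R_n(y))\gtrsim\nu(R_n(y))^{s/\kappa_-}\ge2^{-ns\kappa_+/\kappa_-}.$$
Consequently, for some $n_0$,
$$\sum_\lambda\mathbb E\,\mathcal H^s_\infty(A\cap U^I_\lambda)\gtrsim\sum_{n\ge n_0}\mu(W_n)\,2^{(\eta_-t-s\kappa_+/\kappa_-)n}=\infty.$$

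By Theorem 1(b), almost surely $\mathcal D_f\ge s$ throughout $J$. Let $s,t_1,t_2$ range over countable dense sets, including $t_1=1/\theta$. With (11), this gives $\mathcal D_f(\alpha t)=\eta t$ on $[1/\theta,t_{\max})$.

### 5.2 The leader spectrum in (a)

Let $L_n(t)=\#\{Q\in\Lambda_n:d_Q\ge2^{-\alpha tn}\}$. A cube $Q$ is counted exactly when $3Q$ contains an active cube of generation at most $tn$. By (9), Markov's inequality and Borel–Cantelli, almost surely
$$L_n(t)\le2^{(\eta t+o(1))n}\qquad\text{for all }t>0.\tag{12}$$

Fix $1\le t\le t_{\max}$ and put $j=\lfloor tn\rfloor$. Let $\Gamma_j(Q)$ be the set of cubes of $\Gamma_j$ inside $Q$. The number of $Q\in\Lambda_n$ containing an active cube of generation $j$ is at most $L_n(t)$. It is a sum of independent indicators, with mean comparable to
$$M_n=\sum_{Q\in\Lambda_n}\min\{1,2^{-\beta j}\#\Gamma_j(Q)\}.$$

If $t\le t_*$, then $2^{-\beta j}\#\Gamma_j(Q)\le2^{(d-\beta)j-dn}\le1$. So (10) with $W=K$ gives $M_n\gtrsim2^{\eta_-j}$.

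If $t_*<t\le t_{\max}$, then $D(t)\le\kappa<\kappa-\gamma(t)$, which forces $\theta t>1$ and $\eta t\le\kappa$. Apply (10) with $W=K\cap Q$, and use $\mu(Q)\lesssim2^{-\kappa_-n}$. For large $n$,
$$M_n\gtrsim\sum_Q\min\{1,2^{-\beta j}\#\Gamma_j(3Q)\}\gtrsim\sum_Q\min\{1,\mu(Q)2^{\eta_-j}\}\gtrsim\min\{2^{\kappa_-n},2^{\eta_-j}\}.$$

Letting $\kappa_-\uparrow\kappa$ gives $M_n\ge2^{(\eta t-o(1))n}$ in both cases. By Chebyshev's inequality and Borel–Cantelli, almost surely $L_n(t)\ge2^{(\eta t-o(1))n}$. By monotonicity, this holds simultaneously for all $t\in[1,t_{\max}]$.

The number of leaders of generation $n$ in $[2^{-\alpha(t+\varepsilon)n},2^{-\alpha(t-\varepsilon)n})$ lies between $L_n(t)-L_n(t-\varepsilon)$ and $L_n(t+\varepsilon)$. Since $\eta>0$, this and (12) give $\rho_f(\alpha t)=\eta t$.

### 5.3 Proof of (b)

*Exponents above $\alpha t_{\max}$.* Let $t>t_{\max}$ with $t\ne1/\theta$. Then $\gamma(t)<0$ and $\eta t>\kappa$. If $t<1/\theta$, condition (Γ2) supplies $\gtrsim2^{\beta j-\gamma(t)n}$ cubes in Lemma 6. If $t>1/\theta$, homogeneity and (Γ2) supply
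$$\gtrsim2^{(\kappa-\varepsilon)(\theta j-n)+d(1-\theta)j}\asymp2^{\beta j+(\eta t-\kappa-\varepsilon(\theta t-1))n}$$
cubes, for any $\varepsilon>0$. Hence almost surely $h_f\le\alpha t_{\max}$ on $K$.

*The right endpoint.* Let $r_k=2^{-k^2}$. By homogeneity, every closed ball of radius $r_k$ centred in $K$ contains $(r_k/r_{k+1})^{\kappa-o(1)}$ closed balls of radius $r_{k+1}$ whose centres lie in $K$ and are $3r_{k+1}$-separated. Iterate this and split mass equally. Since $\log r_{k+1}/\log r_k\to1$, we obtain a probability measure $\mu_0$ on $K$ with $\mu_0(B(x,r))\le r^{\kappa-o(1)}$. It vanishes on all sets of dimension less than $\kappa$.

For $t<t_{\max}$, either $\gamma(t)>0$ or $\eta t<\kappa$. So by (8), Lemma 7 and (11), the set $\{h_f<\alpha t_{\max}\}$ is almost surely a countable union of sets of dimension less than $\kappa$. Thus $\mu_0$ is carried by $\{h_f=\alpha t_{\max}\}$, and this set has dimension $\kappa$.

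*A zero of $D$.* If $D(t)=0$ with $t\ge1$, then $t<1/\theta$ and $\gamma(t)=\kappa$. By homogeneity, every nonempty relatively open subset of $K$ has upper box dimension $\kappa$. Upper box dimension is unchanged by taking closures. So by Baire's theorem, $K$ is not a countable union of sets with $g_0=\overline{\dim}_B<\kappa$. With Lemma 7, this gives $\Phi_K(\kappa)=0$. Theorem B now gives $\mathcal D_f(\alpha t)=0$.

### 5.4 Proof of (c)

Let $t>t_{\max}$, $j=\lceil tn\rceil$ and $k=\lfloor\theta j/m\rfloor$. Suppose that $Q\in\Lambda_n$ contains a cube of $\Gamma_{j'}$ for some $j'\ge j$.

If $mk\le n$, then $Q$ lies in a construction cube of step $k$. Otherwise $Q$ contains a construction cube of step $\lceil n/m\rceil$, and hence $\gtrsim2^{\kappa(\theta j-n)}$ construction cubes of step $k$. In either case,
$$\#\Gamma_j(Q)\gtrsim\min\{2^{d(j-n)},\,2^{\kappa(\theta j-n)+d(1-\theta)j}\}\asymp2^{\beta j+(D(t)-\kappa)n}.$$

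Since $D(t)>\kappa$, the union bound of Lemma 6 applies. Almost surely, for large $n$, every such $Q$ contains an active cube of generation $j$. Every nonzero leader of generation $n$ is then at least $2^{-\alpha j}$. Letting $t\downarrow t_{\max}$ along a sequence proves (c). $\square$
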